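\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lw}{\mathrm{lw}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cops and robber on Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many cops are needed to catch an invisible robber in a topological space, if all the players move continuously and at any speed? We characterize, for every $k$, the Hausdorff spaces in which $k$ cops suffice. In a Peano continuum they suffice if and only if they do in each finite graph contained in it. The only obstructions there are finitely many graphs, and cops who can get arbitrarily close to the robber can also catch him. For finite $T_0$ spaces we determine the number of cops up to a factor of $3$.
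\end{abstract}

\maketitle

\section{Introduction}

The movement of $k\ge 1$ cops in a space $X$ is a continuous map $\gamma=(\gamma_1,\ldots,\gamma_k):\R_{\ge 0}\to X^k$. A robber $\rho:\R_{\ge 0}\to X$, also continuous, \textit{avoids} $\gamma$ if $\rho(t)\neq\gamma_i(t)$ for all $t$ and $i$. We call $\gamma$ a \textit{strategy} if no robber avoids it. A \textit{strong strategy} is defined in the same way, with $[0,1]$ as the interval of time. Let $c(X)$ be the least $k$ for which $k$ cops have a strategy, or $\infty$ if there is none.

Barmak \cite{Bar} asked in which spaces a single cop has a strategy, and listed the game with several pursuers among the variants of the problem. He proved that the only such CW-complexes are the point and the interval, and then turned to finite spaces. When $X$ is a finite graph, $c(X)$ is the search number introduced by Parsons \cite{Par}. It coincides with the value of a discrete game \cite{Gol} and has a rich theory \cite{BS, MHGJP, Thi}. That theory depends on having finitely many edges which can be cleared one after another. It does not apply to a comb with a dense set of teeth, for example, and we do not know of previous results for general continua.

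In this article we solve the problem for all Hausdorff spaces and any finite number of cops. The central case is that of Peano continua, which are the only path-connected Hausdorff spaces where a strong strategy can exist. We prove that \textit{$k$ cops have a strategy in a Peano continuum if and only if they have one in every connected finite graph contained in it} (Theorem \ref{main1}). It follows that these continua are characterized by a finite list of forbidden graphs, as in Kuratowski's Theorem. For planarity itself such a statement is false: Claytor's characterization of the Peano continua which embed in the sphere requires two obstructions that are not graphs \cite{Cla}. It also follows that approaching the robber and catching him take the same number of cops, in contrast with the game of perfect information and bounded speed \cite{Moh}. In an arbitrary Hausdorff space one new phenomenon appears, namely a finite set of points which must be guarded forever, and Theorem \ref{main2} gives the complete answer. In particular the point and the arc are the only Hausdorff spaces in which one cop wins (Corollary \ref{uno}).

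There are compactness theorems for width parameters of infinite graphs (see \cite{NSS}), but they give decompositions indexed by abstract linear orders. We need continuous curves and the exact number of cops. Optimal strategies in larger and larger graphs in $X$ may send a cop back and forth between two distant regions more and more times, and then they have no limit. The heart of the proof is to rearrange these strategies, at all scales at once and without adding cops, so that they become equicontinuous. The combinatorial step is a version of the typical sequences of Bodlaender and Kloks \cite{BK}, in the form called dealternation by Boja\'nczyk and Pilipczuk \cite{BP}. Our lower bounds use the monotonicity argument of Bienstock and Seymour \cite{BS}. We include proofs of the versions we need.

In the last section we go back to the finite spaces of \cite{Bar}. There we obtain less: a combinatorial invariant which determines $c(X)$ up to a factor of $3$ (Theorem \ref{finitos}).

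\section{General results}

No player can leave his path component, so $c(X)$ is the sum of the numbers corresponding to the path components. Until Section \ref{secfinitos}, $X$ will be a non-empty path-connected Hausdorff space.

We recall some classical facts (see \cite[Chapter VIII]{Nad}). Two different points of a path-connected Hausdorff space are the endpoints of an arc. A \textit{Peano continuum} is a compact, connected, locally connected metrizable space. Such a space is locally path-connected, and the Hahn--Mazurkiewicz Theorem says that a non-empty Hausdorff space is a Peano continuum if and only if it is the image of a path. By a theorem of Bing \cite{Bin} and Moise \cite{Moi}, the topology of a Peano continuum is given by a geodesic metric.

We say that a subset of $X$ is \textit{bounded} if it is contained in the image of a path. A finite union of bounded sets is bounded, and $X$ is bounded if and only if it is a Peano continuum. Given $\gamma$, we write $O_t=\{\gamma_1(t),\ldots,\gamma_k(t)\}$ for the set of points \textit{occupied} at time $t$, and $O_J=\bigcup_{t\in J}O_t$. If $J$ is a compact interval, $O_J$ is bounded. A strong strategy has to occupy every point, so it can only exist if $X$ is a Peano continuum.

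\begin{lema}\label{corrida}
Let $s<t$. Suppose that $x\notin O_{[s,t]}$ and that $x,y$ are in the same path component of $X\sm O_t$. Then there is a path $[s,t]\to X$ from $x$ to $y$ which avoids $\gamma$.
\end{lema}
\begin{proof}
Take a path from $x$ to $y$ in $X\sm O_t$. Its image is closed, so no cop meets it during $[t-\eps,t]$ if $\eps$ is small. The robber waits at $x$ and runs along this path in that last interval.
\end{proof}

Graphs are finite and simple, and we identify them with their geometric realizations. A \textit{graph in $X$} is a graph embedded in $X$, with a specified set of vertices. For a set $A\subseteq E(G)$ of edges, $V(A)$ is the set of their ends.

\begin{defi}
Let $G$ be a graph with edge set $E$ and let $Z\subseteq V(G)$. For $A\subseteq E$ define
$$\partial_ZA=V(A)\cap\big(Z\cup V(E\sm A)\big).$$
The \textit{width} of an ordering $e_1,\ldots,e_m$ of $E$ is the maximum of $|\partial_Z\{e_1,\ldots,e_i\}|$ for $0\le i\le m$. The minimum width of an ordering is denoted by $\lw(G,Z)$. If $Z$ is a finite subset of $X$, we define $w(X,Z)$ to be the supremum of $\lw(G,Z)$ over all the connected graphs $G$ in $X$ with $Z\subseteq V(G)$. When $Z=\emptyset$ we write $\partial A$, $\lw(G)$ and $w(X)$.
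\end{defi}

The number $\lw(G)$ is the usual \textit{linear-width}. It is the maximum of the linear-widths of the components of $G$, and it does not increase when passing to a minor (see \cite{Thi}). A path with at least two edges has linear-width $1$. A triangle has linear-width $2$, and so does the triod with three legs of two edges each.

A union of two arcs can be far from being a graph. The next lemma allows us to ignore this difficulty.

\begin{lema}\label{unir}
Let $G$ be a graph in $X$, let $U\subseteq X$ be open and path-connected, and let $p,q\in U$. Then there is a graph $G'$ with $G\subseteq G'\subseteq G\cup U$ such that $p,q$ lie in the same path component of $G'\cap U$. If $p,q\in G$, then every component of $G'$ meets $G$.
\end{lema}
\begin{proof}
Adding isolated vertices, we can assume $p,q\in G$. Suppose $p\neq q$ and let $\alpha$ be an arc in $U$ from $p$ to $q$. The path components of $G\cap U$ are open and closed in $G\cap U$. Hence the compact set $\alpha\cap G$ meets finitely many of them, each in a compact set. Let $x_1$ be the last point of $\alpha$ in the component of $p$. If $x_1\neq q$, there is a first point $y_2$ of $\alpha\cap G$ after $x_1$. Let $x_2$ be the last point of $\alpha$ in the component of $y_2$, and so on. Each step uses a new component, so we reach $q$. The subarcs from $x_i$ to $y_{i+1}$ have disjoint interiors and meet $G$ only at their endpoints. We add them to $G$ and subdivide.
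\end{proof}

\section{Obstructions to the existence of a strategy}

A function $\lambda$ on the subsets of a finite set $E$ is \textit{submodular} if $\lambda(A\cup B)+\lambda(A\cap B)\le\lambda(A)+\lambda(B)$ for all $A,B$. The function $|\partial_ZA|$ is submodular. Indeed, a non-isolated vertex $v$ contributes $a(A)+b(A)-1$ to it, where $a$ and $b$ are the indicators of the conditions $v\in V(A)$ and $v\in Z\cup V(E\sm A)$, and both are submodular. The following is the argument of \cite{BS}.

\begin{lema}\label{monotono}
Let $\lambda$ be submodular and let $\mathcal D$ be a family of subsets of $E$ which is closed under taking subsets. Suppose there is a sequence $\emptyset=A_0,A_1,\ldots,A_n=E$ with $\lambda(A_i)\le k$ and $A_i\sm A_{i-1}\in\mathcal D$ for every $i$. Then there is such a sequence with $A_0\subseteq A_1\subseteq\ldots\subseteq A_n$.
\end{lema}
\begin{proof}
For this $n$, choose a sequence which minimizes first $\sum\lambda(A_i)$ and then $\sum|A_i|$. Suppose $A_{i-1}\nsubseteq A_i$, so that $1<i<n$. The condition on differences is preserved if we replace $A_i$ by $A_{i-1}\cup A_i$, and also if we replace $A_{i-1}$ by $A_{i-1}\cap A_i$. By minimality $\lambda(A_{i-1}\cup A_i)\ge\lambda(A_i)$. Then $\lambda(A_{i-1}\cap A_i)\le\lambda(A_{i-1})$, and the second replacement gives a contradiction.
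\end{proof}

We show now that a graph of large linear-width is a refuge for the robber, although the cops can enter and leave it as they wish. The sets $Z$ and $F$ in the statement will be empty until Section \ref{secgeneral}.

\begin{prop}\label{ladron}
Let $G$ be a graph in $X$, let $Z\subseteq V(G)$ and let $F\subseteq X\sm G$ be finite. Let $\gamma:\R_{\ge 0}\to X^k$ be such that $F\subseteq O_t$ for every $t$, and $Z\subseteq O_t$ for every sufficiently large $t$. If $\lw(G,Z)>k-|F|$, then there exist $s\ge 0$ and a continuous map $\rho:[s,\infty)\to G$ which avoids $\gamma$, with $s=0$ or $\rho(s)\in Z$. In particular $w(X)\le c(X)$.
\end{prop}
\begin{proof}
Consider the graph $H=G\cup F$, in which the points of $F$ are isolated vertices. For a vertex $v$ of $H$ let $\St(v)$ be its open star and $N_v=\St(v)\cup(X\sm H)$. These sets form an open cover of $X$, and the only vertex in $N_v$ is $v$. For each cop we subdivide $\R_{\ge 0}$ into a locally finite family of compact intervals, and assign to each interval a vertex $v$, his \textit{shadow}, so that he stays in $N_v$ during that interval. Since the $N_v$ are open, the division points can be moved slightly. Thus we can assume that no two cops share a positive division point.

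Let $0=t_0<t_1<\ldots$ be all the division points, and let $S_j$ be the set of vertices of $G$ which are shadows during $I_j=[t_j,t_{j+1}]$. Each point of $F$ is always a shadow, so $|S_j|\le k-|F|$. The sets $S_j\sm S_{j-1}$ and $S_{j-1}\sm S_j$ have at most one element each, and $Z\subseteq S_j$ for large $j$. During $I_j$ no cop meets the subgraph $G-S_j$ induced by $V(G)\sm S_j$.

Let $R_0=V(G)\sm S_0$. For $j\ge 1$, let $R_j$ be the set of vertices of those components of $G-S_j$ which meet $R_{j-1}\cup Z$. We claim that every $R_j$ is non-empty. Suppose that $R_n=\emptyset$ and let $A_j$ be the set of edges with no end in $R_j$, so $A_n=E(G)$. A vertex outside $S_j$ which belongs to $Z$, or to an edge not in $A_j$, lies in $R_j$. Therefore $\partial_ZA_j\subseteq S_j$.

We will go from $\emptyset$ to $A_n$ through sets $A$ with $|\partial_ZA|\le k-|F|$, gaining at most one edge in each step. The edges of $A_0$ have both ends in $S_0$, so they can be added one by one. Now let $e\in A_j\sm A_{j-1}$. It has an end $v\in R_{j-1}$. Since $R_{j-1}\sm S_j\subseteq R_j$, this end is the unique element of $S_j\sm S_{j-1}$. The other end of $e$ lies in $S_{j-1}$, for otherwise it would lie in $R_{j-1}$ and would be equal to $v$ for the same reason. Hence all the edges of $A_j\sm A_{j-1}$, with at most one exception, have both ends in $S_j$. Let $B$ be obtained from $A_j$ by removing the non-exceptional edges of $A_j\sm A_{j-1}$. Then $|B\sm A_{j-1}|\le 1$, and for $B\subseteq A\subseteq A_j$ we have
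$$\partial_ZA\subseteq\partial_ZA_j\cup V(A_j\sm A)\subseteq S_j.$$
So we can pass from $A_{j-1}$ to $B$, and from there to $A_j$ one edge at a time. By Lemma \ref{monotono}, $\lw(G,Z)\le k-|F|$. This contradiction proves the claim.

For large $j$, each component of $G-S_j$ with vertices in $R_j$ meets $R_{j-1}$. By K\H{o}nig's Lemma there are components $D_j$ of $G-S_j$ with vertices in $R_j$, defined for all large $j$, such that $D_j$ and $D_{j+1}$ have a common vertex $v_{j+1}$. By the definition of $R_j$, this sequence can be continued backwards until we reach an index $i$ such that $i=0$ or $D_i$ meets $Z$. Choose a vertex $v_i$ of $D_i$, with $v_i\in Z$ if $i>0$. Let $s=t_i$, and for $j\ge i$ define $\rho$ on $I_j$ as a path in $D_j$ from $v_j$ to $v_{j+1}$.
\end{proof}

\begin{obs}\label{distancia}
Suppose that $X$ is a compact metric space and $\lw(G)>k$. For some $\eps>0$, which does not depend on $\gamma$, the open sets $\{x : d(x,G\sm\St(v))>\eps\}$ still cover $X$. If we use them in place of the $N_v$, with $Z=F=\emptyset$, the proof gives a robber who is always at distance greater than $\eps$ from all the cops.
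\end{obs}

\section{A strategy as a limit of approximate strategies}

Throughout this section $P$ is a Peano continuum with a geodesic metric $d$ of diameter at most $1$, and $C\subseteq P$ is a non-empty connected open subset with finite boundary. We fix a finite set $Z\subseteq C$ and $k\ge 1$, and we assume that
$$w(C,Z)\le k.$$
The main case is $C=P$, $Z=\emptyset$.

\begin{lema}\label{arcos}
For every $\delta>0$ there exists $m(\delta)$ such that any family of pairwise disjoint arcs in $C$ of diameter at least $\delta$ has at most $m(\delta)$ members.
\end{lema}
\begin{proof}
Let $r=k+2$, and let $q$ be the sum of $r$ and the number of boundary points of $C$. Cover $P$ with finitely many path-connected open sets of diameter less than $\delta/2q$. An arc in $C$ of diameter at least $\delta$ has $q$ points at mutual distance at least $\delta/q$, so it meets $q$ pairwise disjoint members of the cover. At least $r$ of them miss the boundary of $C$, and are therefore contained in $C$. If the lemma is false, by the pigeonhole principle there are disjoint arcs $\alpha_1,\ldots,\alpha_r$ in $C$ and disjoint members $U_1,\ldots,U_r\subseteq C$ of the cover such that every $\alpha_j$ meets every $U_i$.

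Start with the union of these arcs and $Z$, and apply Lemma \ref{unir} several times, first with the $U_i$ and then with $C$. After subdividing, we get a connected graph $G$ in $C$ with $Z\subseteq V(G)$, in which the $\alpha_j$ are subgraphs, together with connected subgraphs $T_i\subseteq U_i$ such that each $T_i$ shares a vertex with each $\alpha_j$.

Given an ordering of $E(G)$, let $A$ be the shortest initial segment which contains all the edges of one of these $2r$ subgraphs. The $r$ subgraphs of the other family are pairwise disjoint, and each has a vertex in $V(A)$. If one of them has all its edges in $A$, it contains the last edge of $A$. So at least $r-1$ of them have an edge outside $A$, and being connected, each of these has a vertex in $\partial A$. Thus $\lw(G,Z)\ge k+1$, a contradiction.
\end{proof}

A \textit{block} of an ordering of the edges of a graph is a set of consecutive edges. We will use two results which are proved in the appendix. Lemma \ref{dealt} reorders a block so that it crosses a given separation few times, and Lemma \ref{frechet} is a criterion for the convergence of reparametrized paths.

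\begin{prop}\label{policias}
There exists a path $\gamma:[0,1]\to P^k$ with the following property. If $0\le s\le 1$ and $\rho:[s,1]\to C$ is a continuous map with $s=0$ or $\rho(s)\in Z$, then $\rho$ does not avoid $\gamma$.
\end{prop}
\begin{proof}
We can assume that $P$ is not a point. For each integer $i\ge1$, the compact set $\{(x,y)\in P^2 : d(x,y)\ge 1/i\}$ is covered by finitely many products of two disjoint closed balls. Let $(B_j,B'_j)_{j\ge 1}$ be a list of all these pairs of balls, and $\delta_j=d(B_j,B'_j)>0$. Then for every $\eps>0$ there exists $J(\eps)$ such that any pair $(x,y)$ with $d(x,y)\ge\eps$ lies in $B_j\times B'_j$ for some $j\le J(\eps)$.

\medskip
Step 1: the graphs. Let $U_1,U_2,\ldots$ be a basis of $C$ made of path-connected open sets, and let $p_1,p_2,\ldots$ be a dense sequence in $C$ which includes the points of $Z$. By Lemma \ref{unir}, for each $n$ there is a connected graph $G_n$ in $C$, with $Z\subseteq V(G_n)$ and at least two edges, which has this property: if $a,b,b'\le n$ and $p_b,p_{b'}\in U_a$, then $p_b$ and $p_{b'}$ are joined by a path in $G_n\cap U_a$. We subdivide $G_n$ so that all its edges have diameter less than
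$$\eta_n=\min\{1/n,\delta_1/4,\ldots,\delta_n/4\}.$$

Let $\rho$ be a path in $C$ and $\eps>0$. We claim that for every large $n$ there is a path in $G_n$ which is uniformly $\eps$-close to $\rho$, and which has the same initial point if this point is in $Z$. Indeed, subdivide the domain into intervals which are mapped into sets $U_{a_1},\ldots,U_{a_l}$ of diameter less than $\eps$. Choose terms of the dense sequence in
$$U_{a_1},\quad U_{a_1}\cap U_{a_2},\quad\ldots,\quad U_{a_{l-1}}\cap U_{a_l},\quad U_{a_l},$$
the first one being the initial point of $\rho$ if it lies in $Z$. For large $n$, consecutive points can be joined in the corresponding $G_n\cap U_{a_i}$.

\medskip
Step 2: the orderings. Let $j\le n$. We first find a set $S_{n,j}\subseteq E(G_n)$ which contains all the edges that meet $B_j$ and none of those that meet $B'_j$, and such that $|\partial S_{n,j}|\le m(\delta_j/2)$. Let $Y$ and $Y'$ be the sets of ends of the edges which meet $B_j$ and $B'_j$ respectively. A path in $G_n$ from $Y$ to $Y'$ has diameter at least $\delta_j/2$. By Lemma \ref{arcos} and Menger's Theorem, some set $W$ of at most $m(\delta_j/2)$ vertices meets all these paths. Let $L$ be the set of vertices of the components of $G_n-W$ which meet $Y$, and let $S_{n,j}$ consist of the edges which meet $B_j$ or have an end in $L$. Since $L\cap Y'=\emptyset$ and the edges are small, none of these meets $B'_j$. A vertex of $V(S_{n,j})\sm W$ lies in $L$, so all its edges are in $S_{n,j}$. Hence $\partial S_{n,j}\subseteq W$.

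By hypothesis $E(G_n)$ has an ordering of width at most $k$. Apply Lemma \ref{dealt} to the block $E(G_n)$ and the set $S_{n,1}$. Then apply it to each of the resulting blocks and the set $S_{n,2}$, and continue up to $S_{n,n}$. The width remains at most $k$. After stage $J$ the ordering is divided into at most
$$M_J=\prod_{j=1}^Jf\big(k,m(\delta_j/2)\big)$$
blocks, and for $j\le J$ each of them is contained in $S_{n,j}$ or disjoint from it. The later stages only permute edges inside these blocks. Therefore the final ordering satisfies the following.

\smallskip
\noindent$(*)$ If $n\ge J(\eps)$, it can be divided into at most $M_{J(\eps)}$ blocks, in such a way that the union of the edges in each block has diameter at most $\eps$.
\smallskip

\noindent Note that this bound does not depend on $n$.

\medskip
Step 3: the approximate strategies. Let $e_1,\ldots,e_l$ be the final ordering of $E(G_n)$, let $A_i=\{e_1,\ldots,e_i\}$, and put $e_0=e_1$. We define $\gamma^n:[0,l]\to P^k$ in such a way that at time $i$ each vertex of $\partial_ZA_i$ is occupied by a designated cop, its \textit{guard}, and all the other cops are at ends of $e_i$. At time $0$ all of them are at an end of $e_1$.

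The sets $\partial_ZA_{i-1}$ and $\partial_ZA_i$ agree outside $e_i$. During $[i-1,i]$ the guards of the vertices of $\partial_ZA_i\sm e_i$ stay still. Each of the remaining cops is at an end of $e_{i-1}$ or of $e_i$, and he moves along a geodesic of $P$ to an end of $e_i$. Since $|\partial_ZA_i|\le k$, we can choose their destinations so that $\partial_ZA_i\cap e_i$ gets occupied. There is at least one remaining cop, because $e_i$ shares an end with another edge, and this end belongs to $\partial_ZA_{i-1}$ or to $\partial_ZA_i$. Thus there is a cop on $e_i$ at time $i$. Moreover, throughout $[i-1,i]$ each vertex of $\partial_ZA_{i-1}$ is within distance $\eta_n$ of a cop.

Let $\rho:[s,l]\to G_n$ be continuous, with $s=0$ or $\rho(s)\in Z$. We claim that $\rho$ is at some moment within distance $\eta_n$ of a cop. Suppose not, and denote by $\|A_i\|$ the union of the closed edges in $A_i$. Take $i\ge1$ with $s\in[i-1,i]$. Then $\rho(s)\notin\|A_{i-1}\|$, because either $s=0$ and $A_{i-1}=\emptyset$, or $\rho(s)\in Z$ and $Z\cap\|A_{i-1}\|\subseteq\partial_ZA_{i-1}$. A path in $G_n$ can enter $\|A_{i-1}\|$ only through $\partial A_{i-1}$, so $\rho(i)\notin\|A_{i-1}\|$. Also $\rho(i)\notin e_i$, since there is a cop on that edge. Hence $\rho(i)\notin\|A_i\|$. Repeating the argument we obtain $\rho(l)\notin\|A_l\|=G_n$, which is absurd.

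\medskip
Step 4: the limit. Give $P^k$ the maximum metric. Let $n\ge J(\eps)$ and let $e_a,\ldots,e_b$ be one of the blocks in $(*)$. During $[a,b]$ each cop either stays still or follows geodesics whose endpoints lie on edges of this block. So $\gamma^n([a,b])$ has diameter at most $2\eps$. The interval $[a-1,a]$ can be cut into $\lceil1/\eps\rceil$ pieces with images of diameter at most $\eps$. Altogether $\gamma^n$ can be cut into at most $M_{J(\eps)}(\lceil1/\eps\rceil+1)$ pieces of diameter at most $2\eps$. By Lemma \ref{frechet}, after reparametrizing the $\gamma^n$ on $[0,1]$ by increasing homeomorphisms, a subsequence converges uniformly to a path $\gamma:[0,1]\to P^k$. The conclusion of Step 3 is not affected by the reparametrization.

Suppose that a map $\rho$ as in the statement avoids $\gamma$. By compactness it stays at distance at least $3\eps$ from all the cops, for some $\eps>0$. Take $n$ in the subsequence so large that $\eta_n<\eps$, that $\gamma^n$ is $\eps$-close to $\gamma$, and that Step 1 gives a map $\rho_n:[s,1]\to G_n$ which is $\eps$-close to $\rho$, with $s=0$ or $\rho_n(s)\in Z$. Then $\rho_n$ stays at distance greater than $\eta_n$ from the cops of $\gamma^n$. This contradicts Step 3.
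\end{proof}

\section{The classification for Peano continua}

\begin{teo}\label{main1}
For every $k\ge 1$ there is a finite set of graphs $\mathcal O_k$ such that the following are equivalent for any Peano continuum $X$, with any compatible metric.
\begin{enumerate}
\item $k$ cops have a strong strategy in $X$.
\item $k$ cops have a strategy in $X$.
\item For every $\eps>0$ there is a continuous map $\gamma:\R_{\ge0}\to X^k$ such that every robber is at some moment within distance $\eps$ of a cop.
\item $w(X)\le k$.
\item $k$ cops have a strategy in every connected graph contained in $X$.
\item No subspace of $X$ is homeomorphic to a member of $\mathcal O_k$.
\end{enumerate}
\end{teo}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Remark \ref{distancia} gives $(3)\Rightarrow(4)$, and Proposition \ref{policias} with $C=P=X$ and $Z=\emptyset$ gives $(4)\Rightarrow(1)$. The number $w(X)$ is the supremum of $w(G)$ over the connected graphs $G$ in $X$. So the equivalence of (2) and (4), applied to these graphs, shows that (4) is equivalent to (5).

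By the Graph Minor Theorem \cite{RS20}, every class of graphs which is closed under minors is defined by finitely many excluded minors. Thus there are graphs $H_1,\ldots,H_r$ such that $\lw(G)>k$ if and only if some $H_i$ is a minor of $G$. Consider the graphs which have $H_i$ as a minor, and no proper subgraph of which does. Each of them is obtained from $H_i$ by replacing every vertex $v$ by a tree with at most $\deg(v)$ leaves, or by a point. So they fall into finitely many homeomorphism types. Let $\mathcal O_k$ contain one of these graphs for each $i$ and each type. The members of $\mathcal O_k$ have linear-width greater than $k$, and every graph of linear-width greater than $k$ contains a homeomorphic copy of one of them. This proves that (4) is equivalent to (6).
\end{proof}

\begin{ej}
The graphs with search number at most $2$ were determined in \cite{MHGJP}. Together with Theorem \ref{main1}, this shows that two cops win in a Peano continuum if and only if it contains none of the following: the theta curve, a circle with three disjoint segments attached at different points, and the tree obtained from a triod by attaching two segments at each of its three ends. For instance, two cops win in the Hawaiian earring. They also win in the comb obtained from $[0,1]$ by attaching a tooth of length $1/q$ at each rational number with denominator $q$.
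\end{ej}

We call a finite tree \textit{subcubic} if its vertices have degree at most $3$.

\begin{coro}\label{arbol}
A path-connected Hausdorff space $X$ satisfies $w(X)<\infty$ if and only if some subcubic tree does not embed in $X$. In particular, finitely many cops can win in a Peano continuum if and only if it omits a subcubic tree.
\end{coro}
\begin{proof}
Trees have arbitrarily large search number \cite{Par}, and hence arbitrarily large linear-width by Theorem \ref{main1}. Since every tree is a minor of a subcubic tree, the condition is necessary. Conversely, if a subcubic tree $T$ does not embed in $X$, then no graph in $X$ has $T$ as a minor. The graphs which exclude a fixed tree as a minor have bounded path-width \cite{RS1}. Ordering the edges along a path-decomposition, we see that linear-width exceeds path-width by at most $1$.
\end{proof}

\section{The classification in the general case}\label{secgeneral}

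If $X$ is not a Peano continuum, the search never ends, and the robber can try to stay forever ahead of it. The next result says when he succeeds. The use of an ultrafilter in the proof is borrowed from the theory of tangles in infinite graphs \cite{Die}.

\begin{lema}\label{acotadas}
Let $\gamma$ be a strategy for $k$ cops in $X$, and let $Z_\infty$ be the set of points which are occupied at all sufficiently large times. Then every path component of $X\sm Z_\infty$ is bounded.
\end{lema}
\begin{proof}
Note that $|Z_\infty|\le k$. Suppose that some path component of $X\sm Z_\infty$ is not bounded. Then there is an ultrafilter $\mathcal U$ on $X$ which contains this component and the complement of every bounded set. Call a finite set $F\subseteq X$ \textit{good} if some path component of $X\sm F$ belongs to $\mathcal U$, and \textit{bad} otherwise. The set $Z_\infty$ is good, and subsets of good sets are good.

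We claim that the intersection of two bad sets $F,F'$ is bad. Let $H=F\cup F'$. For a path component $D$ of $X\sm H$, let $N(D)$ be the set of points $h\in H$ such that $D\cup\{h\}$ is path-connected. Since $X\sm H\in\mathcal U$, there exists $N\subseteq H$ such that the union $W$ of the components $D$ with $N(D)=N$ belongs to $\mathcal U$. If there were a point $h\in N\sm F$, then $W$ would be contained in the path component of $h$ in $X\sm F$, and $F$ would be good. So $N\subseteq F$, and similarly $N\subseteq F'$. A path which starts in $D$ and meets $H$ does so for the first time at a point of $N(D)$. Hence each $D\subseteq W$ is a path component of $X\sm(F\cap F')$. If a path component of this space belonged to $\mathcal U$, it would meet $W$, so it would be one of these $D$. Then $H$, and hence $F$, would be good. The claim is proved.

If $O_t$ were bad for all large $t$, a bad set of minimum cardinality would be contained in all these $O_t$. It would then be a subset of the good set $Z_\infty$, which is impossible. So there are times $0=t_0<t_1<\ldots$, tending to infinity, such that $O_{t_n}$ is good for $n\ge 1$. Let $D_n\in\mathcal U$ be the corresponding path component of $X\sm O_{t_n}$, and let $D_0=X$. For $n\ge1$ choose
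$$x_n\in(D_{n-1}\cap D_n)\sm O_{[0,t_n]}.$$
By Lemma \ref{corrida} the robber can go from $x_n$ to $x_{n+1}$ during $[t_{n-1},t_n]$ avoiding $\gamma$. Thus $\gamma$ is not a strategy.
\end{proof}

\begin{lema}\label{nucleo}
Let $Z\subseteq X$ be finite and non-empty, and suppose that all the path components of $X\sm Z$ are bounded. Let $B\subseteq X$ be bounded. Then there is a Peano continuum $K\supseteq Z$ such that $K\sm Z$ is a union of path components of $X\sm Z$, which includes all the components contained in $B$.
\end{lema}
\begin{proof}
By Lemma \ref{unir} there is a connected graph $H$ in $X$ which contains $Z$. It meets only finitely many path components of $X\sm Z$. Let $P\subseteq X$ be a Peano continuum which contains these components, $B$ and $Z$. Define $K$ as the union of $Z$ and all the path components of $X\sm Z$ which are contained in $P$.

The path components of $P\sm Z$ are open in $P$, so $P\sm K$ and $K\sm Z$ are open in $P$. Thus $K$ is compact and metrizable, and it is locally connected at the points of $K\sm Z$. A path which starts in $K$ stays in $K$ until it first meets $Z$. Since $Z\subseteq H\subseteq K$, it follows that $K$ is path-connected. It also follows that $U\cap K$ is path-connected whenever $U$ is a path-connected open subset of $P$ which contains exactly one point of $Z$. So $K$ is locally connected at the points of $Z$ too.
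\end{proof}

\begin{teo}\label{main2}
Let $X$ be a path-connected Hausdorff space and $k\ge1$. Then $k$ cops have a strong strategy in $X$ if and only if $X$ is a Peano continuum with $w(X)\le k$. They have a strategy if and only if there exist a Peano continuum $K\subseteq X$ and a finite set $Z\subseteq K$ which satisfy the following conditions.
\begin{itemize}
\item[(a)] $K\sm Z$ is a union of path components of $X\sm Z$. The other path components $C_1,C_2,\ldots$ are bounded, and there are at most countably many of them.
\item[(b)] $w(K,Z)\le k$.
\item[(c)] $w(C_i)\le k-|Z|$ for every $i$.
\end{itemize}
\end{teo}
\begin{proof}
The first assertion follows from Theorem \ref{main1}, as strong strategies exist only in Peano continua.

Suppose that (a), (b) and (c) hold. During $[0,1]$ the cops follow the path given by Proposition \ref{policias} for $C=P=K$ and the set $Z$. The case $s=1$ of that result shows that $Z\subseteq O_1$. A robber $\rho$ who has avoided the cops so far is not in $K$ at time $1$. Otherwise, let $s$ be the last moment of $[0,1]$ at which he is in $Z$, or $s=0$ if there is none. By (a), $\rho([s,1])\subseteq K$, which contradicts the proposition.

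If there are no components $C_i$, we are done. Otherwise $Z\neq\emptyset$ and each $C_i$ contains an arc, so $k-|Z|\ge1$ by (c). From time $1$ on, one cop remains at each point of $Z$, so the robber stays forever in some $C_i$. Let $P_i\subseteq X$ be a Peano continuum containing $C_i$. Then $C_i$ is a path component of $P_i\sm Z$, so it is open in $P_i$ and its boundary is contained in $Z$. By (c) and Proposition \ref{policias}, applied to $C_i\subseteq P_i$ and the empty set, the other $k-|Z|$ cops can catch during $[2i,2i+1]$ any robber who stays in $C_i$. They use $[2i-1,2i]$ to reach their initial positions. This is a strategy.

Conversely, let $\gamma$ be a strategy. By Lemma \ref{acotadas} we can choose a set $Z\subseteq Z_\infty$ which is minimal among those for which all the path components of $X\sm Z$ are bounded. If $Z=\emptyset$, then $X$ is a Peano continuum, and we take $K=X$ and use Proposition \ref{ladron}. Assume $Z\neq\emptyset$ and take $T>0$ such that $Z\subseteq O_t$ for all $t\ge T$. For $t>0$, let $B_t$ be the union of $Z$, $O_{[0,t]}$ and the path components of $X\sm Z$ which meet $O_t$. This set is bounded. Let $K$ be the continuum given by Lemma \ref{nucleo} for $B=B_T$.

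Each path component of $X\sm Z$ is visited by some cop, since the robber could stay still in it. For a fixed cop, the preimages of the components are disjoint open subsets of $\R_{\ge0}$. So there are countably many components and (a) holds.

Suppose that (c) fails, and let $G$ be a graph in some $C_i$ with $\lw(G)>k-|Z|$. Apply Proposition \ref{ladron} to the restriction of $\gamma$ to $[T,\infty)$, with $Z$ in the role of $F$ and the empty set in the role of $Z$. We obtain $\rho:[T,\infty)\to G$ which avoids $\gamma$. Since $C_i\nsubseteq B_T$, this component misses $O_T$ and has a point $x\notin O_{[0,T]}$. By Lemma \ref{corrida} the robber can go from $x$ to $\rho(T)$ during $[0,T]$ avoiding $\gamma$. This is a contradiction.

Finally suppose that (b) fails. Proposition \ref{ladron}, with $F=\emptyset$, gives $\rho:[s,\infty)\to K$ which avoids $\gamma$. As $\gamma$ is a strategy, we must have $s>0$ and $z=\rho(s)\in Z$. Note that $z\notin O_s$. Let $D$ be the path component of $z$ in $X\sm(Z\sm\{z\})$. The other path components of this space are path components of $X\sm Z$, so $D$ is not bounded, by the minimality of $Z$. Take $x\in D\sm B_s$ and let $C$ be its path component in $X\sm Z$. Then $C\cup\{z\}$ is path-connected and misses $O_s$. By Lemma \ref{corrida} the robber can go from $x$ to $z$ during $[0,s]$ avoiding $\gamma$, which is again a contradiction.
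\end{proof}

\begin{coro}\label{uno}
One cop has a strategy in a non-empty Hausdorff space $X$ if and only if $X$ is a point or an arc.
\end{coro}
\begin{proof}
The cop wins in these two spaces. Suppose he has a strategy in $X$, which is then path-connected. We saw that the existence of a component $C_i$ implies $k>|Z|\ge1$. So $X=K$ is a Peano continuum with $w(X)\le1$, and it contains no circle and no triod. Such a Peano continuum is a point or an arc \cite[Chapter VIII]{Nad}.
\end{proof}

\begin{coro}
Finitely many cops can win in a path-connected Hausdorff space $X$ if and only if some subcubic tree does not embed in $X$ and there is a finite set $Z$ such that $X\sm Z$ has countably many path components, all of them bounded. In this case $w(X)\le c(X)\le\max\{1,w(X)+|Z|\}$.
\end{coro}
\begin{proof}
Necessity and the lower bound follow from Proposition \ref{ladron}, Corollary \ref{arbol} and Theorem \ref{main2}. For the converse take $K=X$ if $Z=\emptyset$, and any $K$ as in Lemma \ref{nucleo} otherwise. Then $w(K,Z)\le w(X)+|Z|$ and $w(C_i)\le w(X)$, so Theorem \ref{main2} applies.
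\end{proof}

\begin{ej}
In the cone over a convergent sequence two cops have a strategy, with $Z$ consisting of the apex. No finite number of cops has a strong strategy there, since the space is not locally connected.

Now let $X$ be the CW-complex obtained from an edge by attaching a countably infinite set of pendant edges at each of its ends. Two cops win in every connected graph in $X$. However, a set $Z$ as in Theorem \ref{main2} has to contain both ends of the central edge, and $K\neq X$. It follows that $c(X)=3$. So the equivalence of (2) and (5) in Theorem \ref{main1} fails without compactness, even when $c(X)$ is finite.
\end{ej}

\section{Finite spaces and an open question}\label{secfinitos}

Let $X$ be a connected finite $T_0$ space. We regard it as a poset in the usual way, so that $U_x=\{y : y\le x\}$ is the minimal open set of $x$. Forbidden subspaces cannot describe $c(X)$, because one cop wins in every finite $T_0$ space with maximum. More precisely, \cite[Theorem 26]{Bar} says that there is a path $\zeta_x:[0,1]\to U_x$ which has a coincidence with every continuous map from a neighborhood of $0$ in $[0,1]$ to $U_x$. Still, $c(X)$ is controlled by a notion of width.

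For $R\subseteq X$, let $N(R)$ be the set of points of $X\sm R$ which are comparable with some point of $R$. Define $p(X)$ as the least $k\ge1$ for which there is a chain
$$X=R_0\supseteq R_1\supseteq\ldots\supseteq R_n=\emptyset$$
such that $|N(R_i)|\le k$ and $R_{i-1}\sm R_i$ is contained in a union of $k$ minimal open sets, for every $i$.

\begin{teo}\label{finitos}
If $X$ is a connected finite $T_0$ space, then $p(X)\le c(X)\le3p(X)$.
\end{teo}
\begin{proof}
Let $\gamma$ be a strategy for $k$ cops. Every open interval of time contains a point near which $\gamma$ is constant: take one at which the value of $\gamma$ in the poset $X^k$ is minimal among its values on the interval. Choose $0=t_0<t_1<\ldots$, tending to infinity, so that during each $[t_{i-1},t_i]$ each cop stays in a minimal open set. Moving the $t_i$ slightly, we can assume that $\gamma$ is constant near $t_i$ for $i\ge1$.

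Let $R_0=X$, and for $i\ge1$ let $R_i$ be the set of final points of the paths $[0,t_i]\to X$ which avoid $\gamma$. The robber can stay still, so $R_{i-1}\sm R_i$ is contained in a union of $k$ minimal open sets. Since $\gamma$ is constant near $t_i$, the robber can speed up at the end and move to any comparable point outside $O_{t_i}$. Hence $N(R_i)\subseteq O_{t_i}$. If all the $R_i$ were non-empty, K\H{o}nig's Lemma would give a robber who avoids $\gamma$ forever. So some $R_n$ is empty. The function $|N(R)|=|R\cup N(R)|-|R|$ is submodular, and then so is $\lambda(A)=|N(X\sm A)|$. Lemma \ref{monotono}, applied to the sets $X\sm R_i$, shows that $p(X)\le k$.

Now take a chain as in the definition of $k=p(X)$, and three teams of $k$ cops. Note that $R_i$ is a union of components of $X\sm N(R_i)$, so the robber cannot leave it while $N(R_i)$ is occupied. Suppose that he is in $R_{i-1}$ and that one team occupies $N(R_{i-1})$, which is true initially for $i=1$. That team stays still while a second team goes to occupy $N(R_i)$. Let $R_{i-1}\sm R_i\subseteq U_{x_1}\cup\ldots\cup U_{x_k}$. At a later time $t$, with both teams in place, the cops of the third team start to follow $\zeta_{x_1},\ldots,\zeta_{x_k}$ simultaneously. If the robber is in $U_{x_j}$ at time $t$, he remains in this open set for a while and he is caught. Otherwise he is in $R_i$, where the second team keeps him. Since $R_n=\emptyset$, this is a strategy.
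\end{proof}

The first inequality can be strict. In the four-point space $\mathfrak Y$ with $d<c$, $c<a$ and $c<b$, the chain $\mathfrak Y\supseteq\{b,c,d\}\supseteq\emptyset$ shows that $p(\mathfrak Y)=1$, while one cop does not win \cite[Example 22]{Bar}. We do not know whether there is a simple combinatorial description of the finite spaces in which $k$ cops win, valid for every $k$.

\section*{Appendix}

The first lemma is an adaptation to linear-width of the arguments in \cite{BK, BP}. We make no attempt to optimize the bound. Let $f(k,b)=2b+5(2b+1)2^{k+1}$.

\begin{lema}\label{dealt}
Let $G$ be a graph and $Z\subseteq V(G)$, and consider an ordering of $E(G)$ of width at most $k$. Let $I$ be a block and let $S\subseteq E(G)$ satisfy $|\partial S|\le b$. Then the edges of $I$ can be permuted among themselves so that the width is still at most $k$, and $I$ splits into at most $f(k,b)$ blocks, each of them contained in $S$ or disjoint from $S$.
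\end{lema}
\begin{proof}
For each vertex of $\partial S$, mark the first and the last edge of the ordering which are incident with it. The marked edges will not be moved. There are at most $2b$ of them, and they cut the rest of $I$ into at most $2b+1$ blocks. Let $J$ be one of these and let $A$ be the set of edges which precede it. It is enough to reorder $J$ so that it splits into at most $5\cdot2^{k+1}$ blocks of the required kind.

Let $D\subseteq J$. For a vertex $v\in\partial S$, whether or not $v\in\partial_Z(A\cup D)$ does not depend on $D$, since the first and the last edge at $v$ are outside $J$. Any other vertex has all its edges in $S$ or all of them outside $S$, so for it the answer depends only on $D\cap S$ or only on $D\sm S$. Suppose that $D$ consists of the first $i$ edges of $J\cap S$ and the first $j$ edges of $J\sm S$. It follows that
$$|\partial_Z(A\cup D)|=g(i)+h(j)$$
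for certain functions $g,h$ with non-negative integer values. The orderings of $J$ which keep the relative orders in $J\cap S$ and in $J\sm S$ correspond to the monotone lattice paths from $(0,0)$ to $(|J\cap S|,|J\sm S|)$. Call a lattice path \textit{admissible} if $g(i)+h(j)\le k$ at all its points. The given ordering is an admissible path, and we need one with few straight segments.

Consider any admissible monotone path. Let $g^*$ and $h^*$ be the minima of $g$ and $h$ along it, and let $r=k-g^*-h^*\ge0$. We prove by induction on $r$ that there is an admissible monotone path with the same endpoints and at most $5(2^{r+1}-1)$ segments. In the rectangle spanned by the endpoints, call a column \textit{low} if $g=g^*$ on it, and call a row low if $h=h^*$ on it. The path visits every row of the rectangle, so $g^*+h(j)\le k$ for all of them. Thus all the points in a low column satisfy the inequality, and the same holds for low rows.

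Let $u$ be the first point of the path which lies on a low row or column, and let $u'$ be the last one. The path visits every low row and column between $u$ and $u'$. So we can go monotonically from $u$ to $u'$ along low rows and columns, with at most three segments. On the part of the path strictly before $u$ we have $g>g^*$ and $h>h^*$. Hence this part is empty, or the induction hypothesis applies to it, and the same is true for the part strictly after $u'$. Counting the two steps which connect these parts with $u$ and $u'$, we get at most $2\cdot5(2^r-1)+5=5(2^{r+1}-1)$ segments. Since $r\le k$, the lemma follows.
\end{proof}

The second lemma is a form of the classical compactness criterion for curves up to reparametrization.

\begin{lema}\label{frechet}
Let $Y$ be a compact metric space and let $\gamma^n:[0,1]\to Y$ be a sequence of paths. Suppose that for every $\eps>0$ there exists $M$ such that, for all large $n$, $[0,1]$ can be subdivided into at most $M$ intervals whose images under $\gamma^n$ have diameter at most $\eps$. Then there are increasing homeomorphisms $\varphi_n$ of $[0,1]$ such that a subsequence of $(\gamma^n\varphi_n^{-1})_n$ converges uniformly.
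\end{lema}
\begin{proof}
Each path is uniformly continuous. So for every $j\ge1$ there exists $M_j$ such that, for every $n$, there is a subdivision into exactly $M_j$ intervals whose images under $\gamma^n$ have diameter at most $1/j$. Let $\varphi_{n,j}$ be an increasing homeomorphism of $[0,1]$ which takes it to the subdivision into $M_j$ equal parts, and let $\varphi_n=\sum_{j\ge1}2^{-j}\varphi_{n,j}$. If $|\varphi_n(t)-\varphi_n(t')|<2^{-j}/M_j$, then $|\varphi_{n,j}(t)-\varphi_{n,j}(t')|<1/M_j$. In that case $t$ and $t'$ lie in the same interval or in adjacent ones, and $d(\gamma^n(t),\gamma^n(t'))\le2/j$. Thus the paths $\gamma^n\varphi_n^{-1}$ are equicontinuous, and the Arzel\`a--Ascoli Theorem applies.
\end{proof}

\end{document}
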